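\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\title{Enumerating Matroids of Sublinear Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $4\le r=o(n)$, the number of rank-$r$ matroids on $n$ elements is $\big((1+o(1))\max\{2,\,ne^{-(r-1)\theta}/\theta\}\big)^N$, where $N=\binom nr/(n-r+1)$ and $\theta\in(0,1)$ solves $\theta=n(1-\theta)^r$. This carries the enumeration of fixed-rank matroids to every sublinear rank. The two terms in the maximum cross at $r\sim(\log n)^2/\log 4$, and we show that a random matroid undergoes a first-order phase transition there: its number of hyperplanes spanned by circuits jumps from $o(N)$ to $(1/2+o(1))N$. Beyond this point, almost every sparse paving matroid consists of half the blocks of a nearly perfect Steiner system.
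\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} on a finite ground set is a nonempty family of subsets, called \emph{independent sets}, such that:
\begin{itemize}
\item the family is closed under taking subsets;
\item whenever $A,B$ are independent and $|A|>|B|$, there is $x\in A\setminus B$ for which $B\cup\{x\}$ is independent.
\end{itemize}
The \emph{rank} of a set is the size of its largest independent subset, and the rank of the matroid is that of its ground set. A \emph{circuit} is a minimal dependent set, a \emph{flat} is a maximal set of a given rank, and a \emph{hyperplane} is a maximal proper flat. See \cite{Oxl11} for background.

Write $m(n,r)$ for the number of rank-$r$ matroids on $[n]=\{1,\dots,n\}$. The problem of estimating these numbers goes back to Piff and Welsh~\cite{PW71}, Piff~\cite{Pif73} and Knuth~\cite{Knu74}. The natural scale for $\log m(n,r)$ is
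\[N=\frac{1}{n-r+1}\binom nr=\frac1r\binom n{r-1},\]
and we are interested in the asymptotics of $m(n,r)^{1/N}$.

For fixed $r$ this is well understood. Building on work of Keevash~\cite{Kee18} and of Pendavingh and van der Pol~\cite{PP17}, van der Hofstad, Pendavingh and van der Pol~\cite{HPP22} showed that $m(n,r)^{1/N}\sim e^{1-r}n$ for every fixed $r\ge4$. Kwan, Sah and Sawhney~\cite{KSS23} settled the exceptional case $r=3$, where the constant is different. More recently, Bennett and Frieze~\cite{BF26} obtained estimates that allow $r$ to grow slowly, and Lee~\cite{Lee26} found the next term in $\log m(n,r)$ for fixed $r\ge 4$.

The formula $e^{1-r}n$ must fail by the time $r$ reaches $\log n$. Indeed, a construction of Graham and Sloane~\cite{GS80} gives $m(n,r)^{1/N}\ge 2-o(1)$ whenever $r=o(n)$. The container method of Bansal, Pendavingh and van der Pol~\cite{BPP15} (see also \cite{PP15}) provides matching upper bounds once $r$ is far above $(\log n)^2$. Our main result covers the whole range, and shows how one behaviour turns into the other.

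\begin{theorem}\label{thm:matroids}
Let $4\le r=o(n)$, and let $\theta\in(0,1)$ be the solution of $\theta=n(1-\theta)^r$. Then
\[m(n,r)=\Big((1+o(1))\max\Big\{2,\ \frac n\theta\, e^{-(r-1)\theta}\Big\}\Big)^{N}.\]
\end{theorem}

By duality, this also enumerates matroids whose corank is at least $4$ and sublinear. The logarithm of the second term in the maximum is
\[
\begin{cases}
\log n-r+1+o(1)&\text{if }r\le \log n/\log\log n,\\
(1-c+ce^{-1/c}+o(1))\log n&\text{if }r\sim c\log n,\\
(1+o(1))(\log n)^2/(2r)&\text{if }r/\log n\to\infty\text{ and }r=O((\log n)^2).
\end{cases}
\]
So the two terms cross at approximately
\[r_c=\frac{(\log n)^2}{\log 4}.\]

The maximum reflects a discontinuity in the structure of a typical matroid. For a matroid $M$ of rank $r$, let $\kappa(M)$ be the number of hyperplanes that contain a circuit of size $r$. We always have $0\le\kappa(M)\le N$.

\begin{theorem}\label{thm:typical}
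Fix $\eps>0$ and let $M$ be a uniformly random rank-$r$ matroid on $[n]$. With probability $1-o(1)$,
\[
\frac{\kappa(M)}N=
\begin{cases}
1-n^{-1/r}+o(1)&\text{if }4\le r\le(1-\eps)r_c,\\
1/2+o(1)&\text{if }(1+\eps)r_c\le r=o(n).
\end{cases}
\]
\end{theorem}

That is, as the rank grows, $\kappa(M)/N$ falls continuously from $1$ to $0$ and then jumps to $1/2$.

We deduce both theorems from a result about set systems. Call the $r$-subsets of $[n]$ \emph{blocks} and the $(r-1)$-subsets \emph{faces}. An \emph{$r$-system} is a family of subsets of $[n]$, each of size at least $r$, such that every face lies in at most one member. For example, a $3$-system is a linear space with its two-point lines omitted. A \emph{packing}, or partial Steiner system, is an $r$-system all of whose members are blocks. It has at most $N$ blocks, with equality exactly for Steiner systems.

For $2\le r<n$, the $r$-systems other than $\{[n]\}$ are precisely the families of dependent hyperplanes of the \emph{paving} matroids of rank $r$. Under this correspondence, packings give the \emph{sparse paving} matroids. For $\lambda>0$, put
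\[P_{n,r}(\lambda)=\sum_{r\text{-systems }\cW}\lambda^{|\cW|},\qquad Z_{n,r}(\lambda)=\sum_{\text{packings }I}\lambda^{|I|}.\]
(The latter is the partition function of the hard-core model on the Johnson graph.) Define $\theta=\theta(\lambda)\in(0,1)$ and $\varphi=\varphi(\lambda)$ by
\begin{equation}\label{eq:theta}
\theta=\lambda n(1-\theta)^r,\qquad \varphi=\log(\lambda n/\theta)-(r-1)\theta.
\end{equation}

\begin{theorem}\label{thm:systems}
Fix $\lambda>0$ and let $4\le r=o(n)$. Then $\log P_{n,r}(\lambda)$ and $\log Z_{n,r}(\lambda)$ are both of the form
\[\big(\max\{\log(1+\lambda),\varphi(\lambda)\}+o(1)\big)N.\]
\end{theorem}

In particular, Theorem~\ref{thm:matroids} also holds for paving matroids and for sparse paving matroids. For the latter we can say more about the two phases.

\begin{theorem}\label{thm:crystal}
Fix $\eps>0$ and let $I$ be a uniformly random packing. The following hold with probability $1-o(1)$.
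\begin{enumerate}
\item If $r/\log n\to\infty$ and $r\le(1-\eps)r_c$, then every packing containing $I$ has $o(N)$ blocks.
\item If $(1+\eps)r_c\le r=o(n)$, then $I$ has $(1/2+o(1))N$ blocks and is contained in a packing with $(1-o(1))N$ blocks.
\end{enumerate}
\end{theorem}

We do not determine $m(n,r)$ when $r$ is proportional to $n$, and so we do not determine the total number of matroids. Remark~\ref{rem:linear} explains the obstacle.

\subsection{Discussion of proof techniques}
There are two ways to produce many packings. One can take arbitrary subsets of a single, nearly perfect, algebraic packing. Or one can add random blocks one at a time: when a proportion $t$ of the faces is covered, about $\binom nr(1-t)^r$ blocks should remain available, and this leads to the quantity $\varphi$. Random processes were used for counting in this way in \cite{Kee18,KSS23}. Here we must follow the process with $r$ growing, until only a proportion $n^{-1+o(1)}$ of the blocks is available. In Section~\ref{sec:lower} we do so with a R\"odl nibble~\cite{Rod85}, discarding a few faces to equalise probabilities as in the work of Alon, Kim and Spencer~\cite{AKS97}.

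The main difficulty is to show that the two constructions cannot be profitably combined. The container method pays first for a small ``fingerprint'' and then for a subset of about $N$ remaining blocks. It therefore yields a \emph{sum} of two terms where we need their \emph{maximum}.

We use entropy instead. We expose the blocks of a random packing in colexicographic order, and study the conditional probability $p_X$ that a block $X$ is present. This order has a useful feature which a uniformly random order lacks: almost every block is preceded by about half of the blocks with which it conflicts. So there is essentially no initial phase in which a fingerprint must be paid for. (Linial and Luria~\cite{LL14} used an order of a similar kind to count high-dimensional permutations, extending Radhakrishnan's proof~\cite{Rad97} of Bregman's theorem.)

We exploit this order, together with the symmetry between the points, in two ways. For small $r$, we reveal the predecessors of $X$ in steps, arranged so that $X$ is always exchangeable with the next conflicting block. Each step then costs a definite amount of entropy (Lemma~\ref{lem:small}). For large $r$, we share the entropy among the faces. We show that a typical face either carries little probability in total, or carries almost all of it on one block. Faces of the first kind contribute at most about $\varphi$, and those of the second kind at most about $\log(1+\lambda)$ (Lemma~\ref{lem:large}).

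\subsection{Notation}
Logarithms are natural. Throughout, $L=\log n$ and $D=n-r+1$. There are $rN$ faces and $DN$ blocks, and every face lies in $D$ blocks. Two distinct blocks are \emph{neighbours} if they share a face. We write $y_+=\max\{y,0\}$, and $\avg_X$ and $\avg_Y$ denote averages over all blocks and all faces respectively.

Asymptotics are as $n\to\infty$. They are uniform over the stated range of $r$, but may depend on the constants $\lambda$ and $\eps$. We ignore rounding where it has no effect.

It is convenient to set
\[a=\log(\lambda n/\theta),\qquad \sigma=a/r=-\log(1-\theta).\]
Since $a\ge\log(\lambda n)\ge1$, we have $\theta\ge 1-e^{-1/r}\ge1/(2r)$, and hence
\begin{equation}\label{eq:a}
\log(\lambda n)\le a\le\log(2\lambda rn).
\end{equation}
In particular $a=\Theta(L)$. From $\varphi=\theta+r(\sigma-1+e^{-\sigma})$ we get
\begin{equation}\label{eq:phi}
\varphi\le1+\frac{a^2}{2r},\qquad\text{and}\qquad \varphi=\frac{a^2}{2r}+o(1)\quad\text{if }r\ge L^{7/4}.
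\end{equation}
Let $\psi(x)=x+(1-x)\log(1-x)$ and
\begin{equation}\label{eq:g}
g(x)=\int_0^x\log\frac{\lambda n(1-t)^r}{t}\,dt=x\log\frac{e\lambda n}{x}-r\psi(x).
\end{equation}
The maximum of $g$ on $[0,1]$ is $g(\theta)=\varphi$.

We write $\HH$ for Shannon entropy. For a random $r$-system $\cW$ we have $\HH(\cW)+\E|\cW|\log\lambda\le\log P_{n,r}(\lambda)$, with equality when each outcome has probability proportional to $\lambda^{|\cW|}$. The same holds for packings and $Z_{n,r}(\lambda)$. Finally, for $p\in[0,1]$ let
\[f(p)=-p\log p-(1-p)\log(1-p)+p\log\lambda.\]
Then $f(p)\le\log(1+\lambda)$, and for every real $b$,
\begin{equation}\label{eq:f}
p\log(e\lambda/p)-p^2\le f(p)\le p\log(e\lambda/p)\le pb+\lambda e^{-b}.
\end{equation}

\section{The upper bound}\label{sec:upper}

\subsection{Reducing to packings}
The following encoding of a matroid as a stack of paving matroids is essentially due to Pendavingh and van der Pol~\cite{PP17}. We include a short proof.

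\begin{lemma}\label{lem:stack}
There is an injective map sending each rank-$r$ matroid $M$ on $[n]$ to a sequence $(\cW_1,\dots,\cW_r)$, where $\cW_k$ is a $k$-system and $|\cW_r|=\kappa(M)$.
\end{lemma}
\begin{proof}
Consider a flat $F$ of rank $k-1$ that contains a circuit of size $k$. Extend such a circuit to a maximal set $W_F\subseteq F$ all of whose $(k-1)$-subsets are independent. Each of these subsets spans $F$. So the sets $W_F$ are distinct and form a $k$-system, which we call $\cW_k$.

We recover the dependent $k$-sets by induction on $k\le r$. We claim that a point $x\notin W_F$ lies in $F$ if and only if $W_F\cup\{x\}$ contains a dependent set of size less than $k$. The forward direction is the maximality of $W_F$. Conversely, such a dependent set contains a circuit, which must pass through $x$, so $x$ is spanned by $W_F$. Thus $\cW_k$ and the smaller dependent sets determine the flats $F$. Finally, a $k$-set is dependent exactly when it contains a smaller dependent set or lies in one of these flats.
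\end{proof}

For the rest of this section, let $\cW$ be a random $r$-system whose distribution is invariant under permutations of $[n]$. Write $\cW=I\cup\cB$, where $I$ is a packing and $\cB$ consists of the members with more than $r$ points. Let $\eta$ be the probability that a given face lies in a member of $\cB$. As in \cite{HPP22,KSS23}, a crude bound suffices for the large members.

\begin{lemma}\label{lem:big}
For $4\le r\le n/2$ we have
\[\HH(\cB)+\E|\cB|\log\lambda\le\Big(\frac{9\eta L}{2(r+1)}+o(1)\Big)N.\]
\end{lemma}
\begin{proof}
By subadditivity of entropy, the left-hand side is at most $\sum_W f(\Pr(W\in\cB))$. For a set $W$ of size $r+j$, apply \eqref{eq:f} with $b=9(j+1)L/8$. There are at most $Nn^{j+1}$ such sets, so the terms $\lambda e^{-b}$ sum to at most $\lambda N\sum_{j\ge1}n^{-(j+1)/8}=o(N)$.

The set $W$ contains $c_j=\binom{r+j}{j+1}$ faces. The ratio $c_j/(j+1)$ increases with $j$, so it is at least $r(r+1)/4$. Therefore $b\le 9Lc_j/(2r(r+1))$. The lemma follows, because the members of $\cB$ cover disjoint sets of faces, and cover $\eta rN$ faces in expectation.
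\end{proof}

Order the blocks colexicographically, so that $X'\prec X$ if the largest point of $X\triangle X'$ lies in $X$. Let $\cF_X$ be the $\sigma$-algebra generated by $\cB$ and the events $\{X'\in I\}$ for $X'\prec X$, and set
\[p_X=\Pr(X\in I\mid\cF_X).\]
By the chain rule, it remains to bound
\begin{equation}\label{eq:Phi}
\Phi:=\frac{\HH(I\mid\cB)+\E|I|\log\lambda}{N}=\frac1N\sum_X\E f(p_X).
\end{equation}

\subsection{Counting packings of small rank}

\begin{lemma}\label{lem:small}
If $4\le r\le L^{7/4}$, then $\Phi\le\varphi-\eta(a-r\theta)+o(1)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the probability that a given block lies in $I$, and let $\beta=D\rho\le1$. Put
\[K=4\log L,\qquad v_j=\frac{\theta}{D-j\theta}\quad(0\le j<D).\]
By \eqref{eq:a} we have $(1-\theta)^{-1}=e^{a/r}=O(n^{1/4})$, so $v_j=O(n^{-3/4})$. For a block $X=\{x_1<\dots<x_r\}$, let $\ell_i=x_i-i$ be the number of points below $x_i$ that are not in $X$, and let
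\[V_X=\sum_{i=1}^r\sum_{0\le j<\ell_i}v_j.\]
We claim that
\begin{equation}\label{eq:one-block}
\E f(p_X)\le\frac\theta n+\rho\max\{a-2V_X,K\}+\sum_{i=1}^r\sum_{0\le j<\ell_i}(1-\eta-j\rho)v_j^2+o(\rho).
\end{equation}

The predecessors of $X$ are partitioned into the families
\[\cP_i=\big\{W\cup\{x_{i+1},\dots,x_r\}:W\subseteq[x_i-1],\ |W|=i\big\}.\]
We first reveal $\cB$. Then we reveal which blocks of $\cP_i$ lie in $I$, for $i=r,r-1,\dots,1$ in turn, using $\ell_i$ steps for $\cP_i$. Specifically, let $A_{i,j}$ consist of $x_1,\dots,x_{i-1}$ and the $j$ smallest points outside $X$. Before step $(i,j)$, where $0\le j<\ell_i$, we have exposed the blocks of $\cP_i$ with $W\subseteq A_{i,j}$. The step exposes those with $W\subseteq A_{i,j+1}$.

We track the potential
\[\Psi(p,c)=\inf_{b\ge K}\,(pb+ce^{-b}).\]
Here $p$ is the current conditional probability that $X\in I$. The number $c$ is deterministic: it starts at $\lambda e^{-2V_X}$ and is multiplied by $e^{2v_j}$ in step $(i,j)$. Taking $b=\max\{a-2V_X,K\}$ and using $\lambda e^{-a}=\theta/n$, we see that the first two terms of \eqref{eq:one-block} bound the initial value of $\E\Psi$. At the end we have $p=p_X$ and $c=\lambda$, so $\Psi\ge f(p_X)$ by \eqref{eq:f}.

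Now consider step $(i,j)$. Write $v=v_j$, and let
\[Y=X\setminus\{x_i\},\qquad B=[x_i]\setminus A_{i,j}.\]
Then $|B|=\ell_i-j+1$, and $B$ contains both $x_i$ and the point $y$ of $A_{i,j+1}\setminus A_{i,j}$. For $z\in B$, let $p^z$ be the conditional probability, before the step, that $Y\cup\{z\}\in I$. Put $q^z=\min\{p^z,ce^{-K}\}$. Thus $p=p^{x_i}$, and we write $q=q^{x_i}$.

Let $p'$ be the value of $p$ after the step. If $p>0$, then the infimum defining $\Psi(p,c)$ is attained at the $b$ for which $ce^{-b}=q$. The step exposes $Y\cup\{y\}$, and if this block lies in $I$ then $p'=0$ and the potential vanishes. Hence
\[\Psi(p',ce^{2v})\le p'b+qe^{2v}\one_{Y\cup\{y\}\notin I}.\]
If $p=0$, then $q=0$ and the potential is zero both before and after the step. Since $p'$ has conditional mean $p$, the step increases $\E\Psi$ by at most
\begin{equation}\label{eq:drift}
\E\big[q\big((1-p^y)e^{2v}-1\big)\big]\le(2v+4v^2)\E q-\E[qq^y].
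\end{equation}

Every permutation of $B$ fixes $Y$, and preserves both the family of blocks exposed before the step and the distribution of $\cW$. So the variables $(q^z)_{z\in B}$ are exchangeable. Their average $\bar q$ vanishes if $Y$ is covered by $\cB$, or by one of the $j$ blocks $Y\cup\{z\}$ with $z\in A_{i,j}\setminus X$. These events are disjoint, and have total probability $\eta+j\rho$. Outside them we use $\bar q^{\,2}\ge2v\bar q-v^2$. This gives
\[\E[qq^y]+\frac{\E q^2}{|B|}\ge\E\bar q^{\,2}\ge2v\,\E q-(1-\eta-j\rho)v^2.\]
As $\E q\le\rho$ and $q\le\lambda L^{-4}$, the right-hand side of \eqref{eq:drift} is at most
\[(1-\eta-j\rho)v_j^2+\rho\Big(4v_j^2+\frac{\lambda L^{-4}}{\ell_i-j+1}\Big).\]
Summed over all steps, the last bracket is $O(rn^{-1/2}+rL^{-3})=o(1)$. This proves \eqref{eq:one-block}.

Next we average \eqref{eq:one-block} over $X$. For a uniformly random block, $\{\ell_1,\dots,\ell_r\}$ is a uniformly random multiset of size $r$ from $\{0,\dots,D-1\}$. So on average $r(D-1-j)/D$ of the $\ell_i$ exceed $j$, and we obtain
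\begin{equation}\label{eq:averaged}
\Phi\le\theta+\beta a-\frac rD\sum_{j=0}^{D-1}\Big(1-\frac{j+1}D\Big)\tau(j/D)+\avg_X\,(K-a+2V_X)_++o(1),
\end{equation}
where
\[\tau(t)=\frac{2\beta\theta}{1-\theta t}-\frac{(1-\eta-\beta t)\theta^2}{(1-\theta t)^2}.\]
Both $\tau$ and $\tau'$ are $O(n^{3/4})$ on $[0,1]$, so the third term in \eqref{eq:averaged} is $-r\int_0^1(1-t)\tau(t)\,dt+o(1)$. When $\eta=0$, the value $\tau(t)$ is the tangent to $x\mapsto x^2/(1-xt)$ at $x=\theta$, evaluated at $\beta$. Also,
\[\int_0^1\frac{(1-t)x^2}{1-xt}\,dt=\psi(x),\qquad\psi'(\theta)=\sigma,\qquad\int_0^1\frac{(1-t)\theta^2}{(1-\theta t)^2}\,dt=\sigma-\theta.\]
So, up to $o(1)$, the first three terms of \eqref{eq:averaged} sum to
\[\theta+\beta a-r\big(\psi(\theta)+(\beta-\theta)\sigma+\eta(\sigma-\theta)\big)=g(\theta)-\eta(a-r\theta).\]

It remains to show that the fourth term is $o(1)$. Comparing sums with integrals,
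\[V_X\le-\sum_{i=1}^r\log(1-\theta\ell_i/D)\le a.\]
The multiset $\{\ell_1,\dots,\ell_r\}$ is within total variation distance $O(r^2/n)$ of a multiset of $r$ independent uniform samples. Indeed, both have distinct entries with probability $1-O(r^2/n)$, and both are uniform conditional on this. Using $y_+\le e^{y/2}$, the fourth term is therefore at most
\[e^{(K-a)/2}\Big(\int_0^1\frac{dt}{1-\theta t}\Big)^r+o(1)=L^2\Big(\frac{\sigma/2}{\sinh(\sigma/2)}\Big)^r+o(1).\]
The $r$th power on the right is $\exp(-\Omega(r\min\{\sigma,\sigma^2\}))=\exp(-\Omega(L^{1/4}))$, which completes the proof.
\end{proof}

\subsection{Counting packings of large rank}
For a face $Y$, let
\[t_Y=\sum_{X\supset Y}p_X,\qquad p_Y^*=\max_{X\supset Y}p_X.\]
Put $\delta=r^{-1/7}$. Say that $Y$ is \emph{light} if $t_Y<\delta$, and \emph{heavy} otherwise. Define the random variable
\[G_Y=\begin{cases}a^2/(2r)&\text{if $Y$ is light},\\ f(p_Y^*)_+&\text{if $Y$ is heavy}.\end{cases}\]

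\begin{lemma}\label{lem:large}
If $L^{7/4}\le r\le n/2$, then
\[\Phi\le\avg_Y\E G_Y+o(1)\le\max\{\log(1+\lambda),\varphi\}+o(1).\]
\end{lemma}

We first show that a block with $p_X>0$ typically has little probability on its neighbours, whether they come earlier or later. Let $\mathcal A_X$ be the event that no earlier neighbour of $X$ lies in $I$. Note that $p_X=0$ unless $\mathcal A_X$ holds. Let $S_X$ be the sum of $p_{X'}$ over the earlier neighbours $X'$ of $X$.

\begin{lemma}\label{lem:neighbours}
For every block $X$ we have $\E[\one_{\mathcal A_X}e^{S_X}]\le1$. Moreover, if each $w_X$ is $\cF_X$-measurable and $0\le w_X\le p_X$, then
\[\E\sum_Y\sum_{X\supset Y}w_X(t_Y-p_X)\le12L\,\E\sum_Xw_X+2N/n^3.\]
\end{lemma}
\begin{proof}
The variable $\one_{\mathcal A_X}e^{S_X}$ is the product of $\one_{X'\notin I}\,e^{p_{X'}}$ over the earlier neighbours $X'$. Given $\cF_{X'}$, such a factor has mean $(1-p_{X'})e^{p_{X'}}\le1$. This proves the first assertion.

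Let $d_X$ be the number of neighbours of $X$ that lie in $I$. We claim that
\begin{equation}\label{eq:two-to-d}
\E\sum_X\one_{\mathcal A_X}2^{d_X}=\binom nr.
\end{equation}
By symmetry, we may compute the left-hand side by fixing $I$ and ordering the points uniformly at random. Each neighbour of $X$ has the form $(X\setminus\{x\})\cup\{y\}$, and it precedes $X$ exactly when $y$ precedes $x$. Two neighbours with the same $x$, or with the same $y$, share a face. So the $d_X$ pairs $\{x,y\}$ arising from $I$ are disjoint. Hence $\mathcal A_X$ has probability $2^{-d_X}$, proving \eqref{eq:two-to-d}.

Now, $\sum_{Y\subset X}(t_Y-p_X)$ is the sum of $p_{X'}$ over all neighbours $X'$ of $X$. For a later neighbour $X'$ we have $\E[w_Xp_{X'}]=\E[w_X\one_{X'\in I}]$. So the quantity to be bounded is at most $\E\sum_Xw_X(S_X+d_X)$. Every real $s$ satisfies $s\le6L+2^{s-6L}\le 6L+n^{-4}2^s$, and therefore
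\[w_X(S_X+d_X)\le12Lw_X+n^{-4}\one_{\mathcal A_X}\big(e^{S_X}+2^{d_X}\big).\]
The result follows from the first assertion and \eqref{eq:two-to-d}, as $\binom nr\le nN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
The second inequality follows from \eqref{eq:phi}, so we prove the first. Call a block $X$ \emph{faint} if $p_X\le1/r$. For a face $Y$, set
\[\mu_Y=\sum_{\substack{X\supset Y\\ \text{faint}}}p_X,\qquad Q_Y=\sum_{X\supset Y}p_X(t_Y-p_X),\qquad Q_Y'=\sum_{\substack{X\supset Y\\ \text{faint}}}p_X(t_Y-p_X),\]
and let $\bar\mu=\avg_Y\E\mu_Y$. Note that $Q_Y'\ge\mu_Y^2-\mu_Y/r$. Applying Lemma~\ref{lem:neighbours} with $w_X=p_X\one_{X\text{ faint}}$, we get
\[\bar\mu^2-\frac{\bar\mu}r\le\avg_Y\E Q_Y'\le\frac{12L\bar\mu+2n^{-3}}{r},\]
so $\bar\mu=O(L/r)$. We may also apply that lemma with $w_X=p_X$, for which $\E\sum_Xw_X=\E|I|\le N$. Altogether,
\begin{equation}\label{eq:Q}
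\avg_Y\E Q_Y=O(L/r),\qquad\avg_Y\E Q_Y'=O(L^2/r^2).
\end{equation}

For a faint block $X$, we use \eqref{eq:f} with $b=a-S_X$:
\[f(p_X)\le p_X(a-S_X)+\frac\theta n\one_{\mathcal A_X}e^{S_X}.\]
(Both sides vanish if $\mathcal A_X$ fails.) By Lemma~\ref{lem:neighbours}, the last term contributes at most $\theta\le a/r=o(1)$ to $\Phi$. Write $S_X=\sum_{Y\subset X}t_Y(X)$, where $t_Y(X)$ is the sum of $p_{X'}$ over the blocks $X'\prec X$ containing $Y$. Sharing each block among its $r$ faces, we obtain
\[\Phi\le\avg_Y\E\big[F_Y'+F_Y\big]+o(1),\]
where
\[F_Y'=\sum_{\substack{X\supset Y\\ \text{faint}}}p_X\big(a-r\,t_Y(X)\big),\qquad F_Y=\sum_{\substack{X\supset Y\\ \text{not faint}}}f(p_X).\]
Put $C=\log(e\lambda r)$. By \eqref{eq:f}, we have $f(p_X)\le Cp_X$ whenever $X$ is not faint.

Suppose that $Y$ is light. Then $F_Y\le C\delta$. The sum of $p_Xt_Y(X)$ over the faint blocks $X\supset Y$ is at least $(\mu_Y^2-\mu_Y/r)/2$, so
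\[F_Y'\le a\mu_Y-\frac{r\mu_Y^2}2+\frac{\mu_Y}2\le\frac{a^2}{2r}+\delta.\]

Suppose instead that $Y$ is heavy, and fix one block attaining $p_Y^*$. We have $t_Y-p_X\ge\delta/2$ for every other block $X\supset Y$, and also for every faint block $X\supset Y$. Hence
\[F_Y\le f(p_Y^*)_++2CQ_Y/\delta,\qquad F_Y'\le a\mu_Y\le2aQ_Y'/\delta.\]

Combining the two cases with \eqref{eq:Q} gives
\[\Phi\le\avg_Y\E G_Y+O\Big(C\delta+\frac{CL}{\delta r}+\frac{L^3}{\delta r^2}\Big)+o(1).\]
Since $L\le r^{4/7}$, the middle term is $O(r^{-1/7}\log r)=o(1)$.
\end{proof}

\subsection{Deducing the upper bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:systems}]
We prove the bound uniformly for $4\le r\le n/2$. Since $Z_{n,r}(\lambda)\le P_{n,r}(\lambda)$, it is enough to consider $r$-systems. Choose $\cW$ with probability proportional to $\lambda^{|\cW|}$. By Lemma~\ref{lem:big} and \eqref{eq:Phi},
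\[\frac{\log P_{n,r}(\lambda)}N\le\Phi+\frac{9\eta L}{2(r+1)}+o(1).\]
If $r\ge L^{7/4}$, the middle term is $o(1)$ and we apply Lemma~\ref{lem:large}. Otherwise, by Lemma~\ref{lem:small}, we need only check that
\[a-r\theta\ge\frac{9L}{2(r+1)}.\]
For $4\le r\le L/20$, the left side is at least $0.95L-O(1)$ and the right side is at most $0.9L$. For $L/20<r\le L^{7/4}$, the left side is $r(\sigma-\theta)\ge r\theta^2/2=\Omega(L^{1/4})$ and the right side is bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:matroids}]
We show more generally that for fixed $\lambda>0$,
\begin{equation}\label{eq:tilt}
\sum_M\lambda^{\kappa(M)}\le e^{o(N)}P_{n,r}(\lambda),
\end{equation}
where $M$ ranges over the rank-$r$ matroids on $[n]$. By Lemma~\ref{lem:stack}, it suffices to prove that $\sum_{k<r}\log P_{n,k}(1)=o(N)$.

There are at most $2^n$ $1$-systems. For $k\in\{2,3\}$, a $k$-system is determined by the partition it induces on the $(k-1)$-sets that it covers. So the terms with $k\le3$ contribute $O(n^2L)$, whereas $N=\Omega(n^3)$.

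For $4\le k<r$, let $N_k=\binom n{k-1}/k$. The previous proof and \eqref{eq:phi} give $\log P_{n,k}(1)=O(N_k(1+L^2/k))$. Since $N_{k-1}/N_k=k/(n-k+2)=O(r/n)=o(1)$, these terms sum to
\[O\Big(\frac rn\Big(1+\frac{L^2}r\Big)N\Big)=o(N).\qedhere\]
\end{proof}

\section{The lower bound}\label{sec:lower}

As $m(n,r)\ge Z_{n,r}(1)$ and $P_{n,r}(\lambda)\ge Z_{n,r}(\lambda)$, we only need to consider packings. Graham and Sloane~\cite{GS80} observed that the blocks with a given sum modulo $n$ form a packing. One of these packings has at least $\binom nr/n$ blocks, and by taking its subsets we get
\[\log Z_{n,r}(\lambda)\ge(1-r/n)N\log(1+\lambda).\]
If $r\ge L^3$ then $\varphi=o(1)$ by \eqref{eq:phi}. So the next lemma completes the proofs of Theorems~\ref{thm:matroids} and~\ref{thm:systems}.

\begin{lemma}\label{lem:lower}
If $4\le r\le L^3$, then $\log Z_{n,r}(\lambda)\ge(\varphi-o(1))N$.
\end{lemma}
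\begin{proof}
Define $\alpha\in(0,1)$ by $n(1-\alpha)^r=L^{30}$. Then $1/(2r)\le\alpha<\theta$, and the integrand in \eqref{eq:g} is $O(\log L)$ on $[\alpha,\theta]$. Since $(1-\alpha)/r\le e^{-L/(2r)}/r\le1/L$, we also have
\[\theta-\alpha\le(1-\alpha)\log\frac{1-\alpha}{1-\theta}=\frac{1-\alpha}r\log\frac{\lambda L^{30}}\theta=O\Big(\frac{\log L}L\Big).\]
Thus $g(\alpha)=\varphi-o(1)$. It is therefore enough to construct a random packing $I$ with
\begin{equation}\label{eq:goal}
\HH(I)+\E|I|\log\lambda\ge(g(\alpha)-o(1))N.
\end{equation}

Let $T=L^5$, $\zeta=L^{-2}$ and $\Delta=\lceil n/T\rceil$. Divide the blocks into classes $0,\dots,T-1$ according to their sum modulo $T$. Each face lies in between $n/T-r$ and $\Delta$ blocks of each class, so each class has between $(n/T-r)N$ and $\Delta N$ blocks. Set
\[u_j=1-\frac{\alpha j}T,\qquad\nu_j=\Delta u_j^{r-1},\qquad w_j=\frac{\alpha}{(1+\zeta)T\Delta u_j^r}.\]
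For $0\le j\le T$ we have $\nu_j\ge L^{25}$ and $w_j\le\alpha/(nu_j^r)\le L^{-30}$.

Initially all faces are \emph{alive}. For $j=0,\dots,T-1$, round $j$ goes as follows.
\begin{enumerate}
\item Call a block of class $j$ \emph{available} if all its faces are alive. Let $d_Y$ be the number of available blocks containing the face $Y$. If some $d_Y$ exceeds $(1+\zeta)\nu_j$, abort the process.
\item \emph{Select} each available block independently with probability $w_j$, and kill all faces of the selected blocks.
\item Independently, kill each face $Y$ with probability $1-(u_{j+1}/u_j)(1-w_j)^{-d_Y}$.
\end{enumerate}
The last probability is nonnegative, since $(1-w_j)^{d_Y}\ge1-(1+\zeta)\nu_jw_j=u_{j+1}/u_j$.

We first show that the process is unlikely to abort. Consider a set $\cY$ of $y$ faces, all alive at the start of a round $j$ which does not abort. Two faces lie in at most one common block. So the number of available blocks containing a member of $\cY$ is between $\sum_{Y\in\cY}d_Y-\binom y2$ and $\sum_{Y\in\cY}d_Y$. Hence the conditional probability that all of $\cY$ survives the round lies between
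\begin{equation}\label{eq:survive}
(u_{j+1}/u_j)^y\qquad\text{and}\qquad(u_{j+1}/u_j)^y(1-w_j)^{-\binom y2}.
\end{equation}
In particular, if $y\le L^{10}$, the probability of reaching round $j$ with all of $\cY$ alive is at most $2u_j^y$.

Let $k=L^7$. Any $k$ distinct blocks containing $Y$ have $k(r-1)\le L^{10}$ other faces, all distinct. So the $k$th factorial moment of $d_Y$ in round $j$ is at most $2\nu_j^k$, where we set $d_Y=0$ if that round is not reached. Since $k\le\zeta\nu_j/2$, Markov's inequality gives
\[\Pr\big(d_Y>(1+\zeta)\nu_j\big)\le2(1+\zeta/2)^{-k}=e^{-\Omega(L^5)}.\]
There are at most $Tn^r=e^{O(L^4)}$ pairs $(Y,j)$, so the process aborts with probability $e^{-\Omega(L^5)}$.

For a block $X$ of class $j$, let $\pi_X$ be the probability that round $j$ is carried out and $X$ is available in it. By \eqref{eq:survive} and the bound on aborting,
\[(1-\zeta)u_j^r\le u_j^r-e^{-\Omega(L^5)}\le\pi_X\le2u_j^r.\]

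Let $J$ be the set of all selected blocks. We implement step (3) using a collection $\omega$ of independent uniform random variables, sampled in advance. Given $\omega$, the blocks selected in earlier classes determine which blocks are available in the next round. So, writing $j(X)$ for the class of $X$, the chain rule and \eqref{eq:f} give
\begin{align*}
\HH(J)+\E|J|\log\lambda&\ge\HH(J\mid\omega)+\E|J|\log\lambda=\sum_X\pi_Xf(w_{j(X)})\\
&\ge(1-O(\zeta))N\sum_{j=0}^{T-1}\frac\alpha T\log\frac{e\lambda nu_j^r}\alpha\\
&\ge(1-O(\zeta))N\int_0^\alpha\log\frac{e\lambda n(1-t)^r}\alpha\,dt.
\end{align*}
The integral equals $g(\alpha)=O(L)$, so the last expression is $(g(\alpha)-o(1))N$.

Finally, let $J'$ be the set of selected blocks that have a selected neighbour, and let $I=J\setminus J'$. This is a packing. Selected neighbours must come from the same round. Round $j$ selects at most $2\Delta Nu_j^rw_j\le2N/T$ blocks in expectation, and each of them has a selected neighbour with conditional probability at most $r(1+\zeta)\nu_jw_j\le r/(T-j)$. Thus
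\[\E|J'|=O(Nr\log T/T)\le NL^{-3/2}.\]
By subadditivity and concavity of entropy, $\HH(J')\le NL^{-3/2}\log(enL^{3/2})=o(N)$. Since $\HH(I)\ge\HH(J)-\HH(J')$, this proves \eqref{eq:goal}.
\end{proof}

\section{The phase transition}\label{sec:transition}

By \eqref{eq:g}, the quantity $\varphi$ is decreasing in $r$. By \eqref{eq:a} and \eqref{eq:phi}, it equals $L^2/(2r)+o(1)$ when $r=\Theta(L^2)$. Therefore
\begin{equation}\label{eq:gap}
\varphi(1)\ge\log2+\Omega(1)\ \text{ if }r\le(1-\eps)r_c,\qquad\varphi(1)\le\log2-\Omega(1)\ \text{ if }r\ge(1+\eps)r_c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The function $g(x)$ depends on $\lambda$ only through the term $x\log\lambda$, so
\[\theta(1)\log\lambda\le\varphi(\lambda)-\varphi(1)\le\theta(\lambda)\log\lambda.\]
Take $\lambda=e^t$, where $t$ is a constant of either sign, small in terms of $\eps$. By \eqref{eq:gap}, the maximum in Theorem~\ref{thm:systems} is attained by the same term for $\lambda$ as for $1$.

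Suppose that $r\le(1-\eps)r_c$. By \eqref{eq:a},
\[\big|\theta(\lambda)-(1-n^{-1/r})\big|=\big|e^{-a/r}-e^{-L/r}\big|=O\big(e^{-L/(2r)}(\log r)/r\big)=o(1).\]
So \eqref{eq:tilt} and Theorems~\ref{thm:matroids} and~\ref{thm:systems} give
\[\E\exp\big(t(\kappa(M)-(1-n^{-1/r})N)\big)\le e^{o(N)}.\]
If instead $r\ge(1+\eps)r_c$, they give
\[\E\exp\big(t(\kappa(M)-N/2)\big)\le\cosh(t/2)^Ne^{o(N)}\le e^{t^2N/8+o(N)}.\]
In both cases the result follows from Markov's inequality, applied with arbitrarily small $t$ of both signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
The preceding argument, applied to $Z_{n,r}(\lambda)$, shows that $|I|$ obeys the same estimates as $\kappa(M)$. Call a block \emph{free} if none of its neighbours lies in $I$. Given the status of all other blocks, a block lies in $I$ with probability $1/2$ if it is free, and with probability $0$ otherwise.

In case (1), the expected number of free blocks is therefore $2\,\E|I|=o(N)$. Every packing containing $I$ consists of free blocks, so we are done by Markov's inequality.

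In case (2), apply Lemma~\ref{lem:large} with $\lambda=1$ and $\cW=I$. Here $\Phi=N^{-1}\log Z_{n,r}(1)\ge\log2-o(1)$. On the other hand, $a^2/(2r)\le\log2-\Omega(1)$ by \eqref{eq:phi} and \eqref{eq:gap}, and $f$ attains its maximum $\log2$ only at $1/2$. So there is $\gamma=o(1)$ such that
\[\avg_Y\Pr(p_Y^*\ge1/2-\gamma)\ge1-\gamma.\]
Call $X$ a \emph{site} if $p_X\ge1/2-\gamma$. This event is determined by $\cF_X$. Each block has $r$ faces, so the expected number of sites is at least $(1-\gamma)N$.

Condition on an outcome of $\cF_X$ for which $X$ is a site. Since $p_X=\frac12\Pr(X\text{ is free}\mid\cF_X)$, the probability that $X$ is not free is at most $2\gamma$. Continue to expose the blocks in order. If we ever reach a neighbour of $X$ that is a site, then the first such neighbour lies in $I$ with conditional probability at least $1/3$, in which case $X$ is not free. So the probability that some later neighbour of $X$ is a site is at most $6\gamma$.

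Now add to $I$ all free sites that have no later neighbouring site. The result is a packing containing $I$, of expected size at least $(1-8\gamma)(1-\gamma)N$. Its size never exceeds $N$, so it is $(1-o(1))N$ with probability $1-o(1)$.
\end{proof}

\begin{remark}\label{rem:linear}
The upper bound in Theorem~\ref{thm:systems} was proved for all $r\le n/2$. The proof of Theorem~\ref{thm:crystal}(2) used the assumption $r=o(n)$ only through the Graham--Sloane bound. So, for $(1+\eps)r_c\le r\le n/2$, the number of sparse paving matroids of rank $r$ is $(2+o(1))^N$ \emph{if and only if} there is a packing with $(1-o(1))N$ blocks. When $r$ is proportional to $n$, this asks whether constant-weight codes of minimum distance $4$ asymptotically attain the Johnson bound. We do not know the answer.
\end{remark}

\end{document}
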